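# Graph Connectivity with Private Coins via Multi-Party Reconciliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operator who wants to know which machines in a network can reach one another could collect every list of neighbors, but would prefer short summaries. In the standard formulation, each vertex of an $n$-vertex graph sends one message to a referee, who must output the connected components. Polylogarithmic messages suffice when the vertices share a random string. When they have only private coins, the best previous bound we know is the $O(\sqrt n\log n)$ bits of Holm, King, Thorup, Zamir, and Zwick.

We show that the square root is not necessary: $O(n^{1/3}\log^2 n)$ bits suffice. We also answer a question of Parter and Tzalik, by giving a deterministic encoding of a graph in $\tilde O(n^{7/4})$ bits from which the components after any set of edge failures can be found in polynomial time. For at most $f$ failures the space is $\tilde O(n\min\{f^{2/5},(nf)^{1/4}\})$.

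Both results come from multi-party set reconciliation. Each vertex stores its neighbors in an Invertible Bloom Lookup Table over a prime field, and the tables are combined with coefficients that cancel the edges inside a chosen vertex set. Tables built for about $a$ keys then let us decode, deterministically, a cut with about $a^2$ edges.

## 1 Introduction

In a large network, each machine knows its own links and little else. To learn whether the network has fallen apart, a monitor must gather reports from the machines, and these should be much shorter than the lists of links. The known polylogarithmic reports are all prepared with one common random hash function. Agreeing on a fresh such function itself takes communication, and the network being tested may be unable to provide it.

We study what can be done without this agreement. There is a simple undirected graph on the vertex set $[n]=\{1,\dots,n\}$. Each vertex knows $n$, its name, and the names of its neighbors. It flips its own coins and sends one message to a referee. For every graph, the referee must output the connected components with high probability. Our main result (Theorem 3) is that messages of $O(n^{1/3}\log^2 n)$ bits suffice, with polynomial-time computation throughout.

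Our starting point is the multi-party reconciliation method of Mitzenmacher and Pagh [12]. They regard an Invertible Bloom Lookup Table (IBLT) as a vector over a prime field. A receiver can then choose a linear combination of the parties' tables in which common keys vanish, while other keys remain with nonzero multiplicities. For us the parties are the vertices, and what must vanish is every edge with both ends in a set $S$. We use many combinations at once, taking the coefficients from the entries of the table itself. The result is a table of tables, which describes a cut quadratically larger than any one table could hold.

The same decoding procedure settles a question about deterministic data structures for graphs with failing edges (Theorem 4).

### 1.1 Potential Applications and Related Work

The referee model was introduced in [2], and the roles of public coins, private coins, and determinism were compared in [3]. With public coins, the sketches of Ahn, Guha, and McGregor [1] give $O(\log^3 n)$ bits, which is optimal [13, 18]. Holm et al. [7] gave a private-coin protocol with $O(\sqrt n\log n)$ bits. For deterministic protocols, Robinson and Tan [15] proved a lower bound of $\Omega(n^{1/3})$ bits, and Holm and Lolck [8] recently improved on the naive protocol. The lower bound of [15] does not apply to private coins with polynomially small error, so we do not claim that our exponent is optimal. Also, the protocol of [7] returns a spanning forest, while ours returns only the components.

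A second application is to *connectivity oracles*. Here we store a compressed form of a graph $G$. Later we receive a set $F\subseteq E(G)$ of at most $f$ failed edges and must report the components of $G-F$. We require correctness for every such $F$. Khanna, Konrad, and Putterman [9] achieved this with $\tilde O(n\sqrt f)$ bits and polynomial decoding time, where $\tilde O$ hides powers of $\log n$. This saves nothing when $f=\Theta(n^2)$.

Parter and Tzalik [14] reduced the space to $\tilde O(n\min\{f^{2/5},n^{3/4}\})$ and proved a lower bound of $\tilde\Omega(nf^{1/4})$. Their decoder takes exponential time, and they ask whether their bounds can be achieved with polynomial decoding time. We show that they can. Our space is also polynomially smaller than theirs when $n^{5/3+\epsilon}\le f\le n^{2-\epsilon}$.

### 1.2 Background

The protocol of [7] has two ingredients. First, each vertex reports $k$ random incident edges. Only $r=O(n/k)$ edges are expected to run between the components of this sample. Second, each vertex sends a deterministic sketch of $O(r\log n)$ bits, from which these $r$ edges can be recovered. As in [1], the sketches are summed over a vertex set so that inner edges cancel. Balancing $k$ against $r$ gives $\sqrt n$. We keep the first ingredient and reduce the second to $\tilde O(\sqrt r)$ bits.

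That a square root might suffice is suggested by the work of Parter and Tzalik [14]. Suppose two graphs have the same expander-based neighborhood sketches of size about $a$, and a cut of one strictly contains the same cut of the other. They show that the two cuts then differ in $\Omega(a^2)$ edges. Their "local balance" identity is essentially the count part of equation (2) below. They use it to test candidate cuts, and our contribution is an efficient way to find the components without trying candidates. Tensor-product sketches of sparse matrices were studied earlier in [4].

## 2 Review: The Single-Set Setting

We first describe the version of the IBLT [5] that we need. Keys are elements of $[n]$. We fix a prime $p$ with $n<p\le 2n$ and an integer $a\ge1$, the *capacity*. The table has $m$ cells, and key $u$ is stored in a set $\Gamma(u)$ of $\ell$ cells. Each cell holds a pair $(\mathsf{count},\mathsf{keySum})\in\mathbb F_p^2$. Inserting $u$ adds $(1,u)$ to each of its cells, and deleting $u$ subtracts it.

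**Fixing the hash functions.** Write $\Gamma(A)=\bigcup_{u\in A}\Gamma(u)$. We require
$$|\Gamma(A)|\ge 0.9\,\ell|A|\qquad\text{whenever } |A|\le 3a. \tag{1}$$
This is possible with $\ell=\lceil3\log_2 n\rceil$ and $m=O(a\ell)$, by a standard argument. Take $\ell$ subtables of $3\cdot2^{20}a$ cells, and let each key choose a random cell in each. As we expose the $\ell|A|$ choices for $A$, each lands on an occupied cell with probability at most $2^{-20}$. So (1) fails for $A$ with probability at most $2^{\ell|A|}2^{-2\ell|A|}\le n^{-3|A|}$. These probabilities sum to less than $1$ over nonempty $A$.

We fix one $\Gamma$ satisfying (1). It depends only on $n$ and $a$, and is part of the description of our algorithms. It is not shared randomness, since the input may be chosen with full knowledge of it.

**Listing with damaged cells.** We will meet tables in which some unknown cells are wrong. We therefore peel by majority, in the manner of expander codes [16]. While there is a key $u$, not yet output, such that more than half of its cells read $(1,u)$, we output $u$ and delete it.

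**Lemma 1.** *For every set $B$ of at most $a\ell/10$ cells there is a set $D$ of fewer than $a$ keys with the following property. If $|A|\le3a$ and a table agrees with the IBLT of $A$ outside $B$, then the output of peeling differs from $A$ only in keys of $D$.*

*Proof.* Start with $D=\emptyset$, and repeatedly add a key that has more than $\ell/4$ of its cells in $B\cup\Gamma(D)$. If $D$ reached size $a$, we would have $|\Gamma(D)|\le|B|+\frac34a\ell\le0.85\,a\ell$, contradicting (1). Call a cell *clean* if it is outside $B\cup\Gamma(D)$ for the final $D$. A key outside $D$ has at most $\ell/4$ cells that are not clean.

Let $A'$ be the set of keys in $A\setminus D$ not yet output. Suppose all outputs so far lie in $A\cup D$. Then each clean cell holds exactly the keys of $A'$ that map to it. If the next output $u$ is not in $D$, some clean cell reads $(1,u)$. Since $p>n$, that cell holds a single key, which is $u$, so $u\in A'$. By induction all outputs lie in $A\cup D$.

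Suppose $A'\ne\emptyset$. By (1), at least $2|\Gamma(A')|-\ell|A'|\ge0.8\,\ell|A'|$ cells are hit by exactly one key of $A'$. Some $u\in A'$ therefore has $0.8\,\ell$ cells to itself, and at least $0.55\,\ell$ of these are clean. So peeling has not finished. ∎

**Power sums.** A vector $x\in\mathbb F_p^n$ with at most $s$ nonzero entries can be recovered in polynomial time from the sums $\sum_u x_uu^j$, $0\le j<2s$. This is syndrome decoding of Reed-Solomon codes [11].

**Abstraction.** Let $b(u)$ be the column vector consisting of the IBLT of $\{u\}$ followed by $1,u,\dots,u^{20a-1}$. The *sketch* of a set $A$ is
$$I(A)=\sum_{u\in A}b(u).$$
It takes $O(a\log^2n)$ bits, reveals $|A|$, and supports deletion by subtraction. More generally, $\sum_u x_ub(u)$ determines any vector $x$ with at most $10a$ nonzero entries.

## 3 The Two-Part Setting

We begin with a single cut. Let $H$ be a simple graph on $[n]$, and suppose we have the sketch $I(N(v))$ of every neighborhood. Let $\delta(S)$ be the set of edges with exactly one end in $S$. Let $K(u)$ be the set of neighbors of $u$ on the other side of this cut. Put $\chi(u)=1$ for $u\in S$ and $\chi(u)=-1$ otherwise.

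From the sketches we can compute the matrix
$$Z(S)=\sum_{v\in S}\Big(b(v)\,I(N(v))^{T}-I(N(v))\,b(v)^{T}\Big).$$
Each row of the first term is a linear combination of the parties' sketches, and the second term is its transpose. An edge $uv$ with $v\in S$ contributes $b(v)b(u)^T-b(u)b(v)^T$ through $v$. If $u$ is also in $S$, it contributes the negative of this through $u$. Only cut edges remain, and so
$$Z(S)=\sum_{u\in[n]}\chi(u)\,b(u)\,I(K(u))^{T}. \tag{2}$$

Each column of $Z(S)$ thus corresponds to one field of the sketch. The column is itself a sketch, of the vector that gives the signed value of that field in $I(K(u))$ for every $u$. If few vertices have a nonzero value there, we can read that field for all vertices at once.

We cannot expect to list the whole cut. For $S=\{v\}$ and $a^2\ge5n$, doing so would recover the entire graph from $\tilde O(n^{3/2})$ bits. What we can do is name the vertices that meet many cut edges, and list everything else. The prime field matters here. Over $\mathbb F_2$, the cut neighbors of a vertex could sum to zero, whereas modulo $p$ a nonempty cell always has a nonzero count.

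We say that an edge *avoids* a set if neither end is in the set. The set $W_0$ below is needed only in Section 5.2, and can be taken empty until then.

**Theorem 1.** *Suppose we know the sketches of all neighborhoods of $H$, a set $S$, and a set $W_0$ with $|W_0|\le a/20$. Suppose at most $a^2/5$ edges of $\delta(S)$ avoid $W_0$. Then in deterministic polynomial time we can find*

- *a set $W_1$ of vertices, each lying on more than $a$ edges of $\delta(S)$ that avoid $W_0$, and*
- *all edges of $\delta(S)$ that avoid $W_0\cup W_1$.*

*Proof.* We proceed in four steps.

*Step 1: read the cells.* Define the load of a cell by summing, over the keys $v$ that map to it, the number of cut edges at $v$ that avoid $W_0$. The loads total at most $2\ell a^2/5$. Call a cell *bad* if it lies in $\Gamma(W_0)$ or has load above $9a$. There are at most $a\ell/20+2a\ell/45<a\ell/10$ bad cells.

Consider a cell that is not bad. If some key of $K(u)$ maps to it, then either $u\in W_0$ or $u$ is the other end of an edge counted in its load. So there are at most $10a$ such vertices $u$. By (2), the two columns of $Z(S)$ for this cell determine its contents in the IBLT of $K(u)$, for every $u$.

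We run this decoding for all cells, writing zeros when it fails. Every vertex $u$ now has a table that agrees with the IBLT of $K(u)$ outside the bad cells. The set of bad cells is unknown to us, but it is the same for all $u$.

*Step 2: find the heavy vertices.* Let $W_1$ consist of the vertices outside $W_0$ whose tables have more than $2a\ell$ nonzero counts. Put $W=W_0\cup W_1$.

If $u\in W_1$, then $|\Gamma(K(u))|>1.9\,a\ell$, so $|K(u)|>1.9\,a$. Hence $u$ lies on more than $a$ cut edges that avoid $W_0$. It follows that $|W_1|\le2a/5$ and $|W|<a$.

If $|K(u)|\ge3a$, then by (1) the table of $u$ has at least $2.7\,a\ell-0.1\,a\ell$ nonzero counts. So every $u\notin W$ has $|K(u)|<3a$.

*Step 3: peel.* For each $u\notin W$, peel its table to obtain a set $\hat K(u)$. By Lemma 1 there is a single set $D$, with $|D|<a$, that contains the symmetric difference of $\hat K(u)$ and $K(u)$ for every $u\notin W$.

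*Step 4: correct the errors.* Let $X(u,v)=\chi(u)$ if $v\in K(u)$, and $X(u,v)=0$ otherwise. Define $\hat X$ in the same way from $\hat K$, with zero rows for $u\in W$. By (2), the power-sum part of $Z(S)$ gives
$$\sum_{u,v}X(u,v)\,u^jv^k\qquad(0\le j,k<20a).$$
Let $g(z)=\prod_{w\in W}(z-w)$, a polynomial of degree less than $a$. For $0\le j<6a$, put
$$e_j(v)=\sum_u\big(X(u,v)-\hat X(u,v)\big)\,g(u)\,u^j .$$
Since $g$ vanishes on $W$, the vector $e_j$ is supported on $D$. Its first $2a$ power sums can be computed from the known sums and from $\hat X$, so we can recover $e_j$.

We now know $\sum_uX(u,v)g(u)u^j$ for every $v$ and every $j<6a$. For $v\notin W$, the vector $(X(u,v)g(u))_u$ has support exactly $K(v)\setminus W$, which has size less than $3a$. One more decoding recovers this set. ∎

## 4 Generalizing to Many Parts

Now suppose that the vertices are divided into any number of parts, with few edges between different parts. We want to know which parts are connected to which. Theorem 1 does not list the edges at a heavy vertex. However, a heavy vertex *outside* a part is certainly adjacent to that part, and this turns out to be enough.

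**Theorem 2.** *Suppose we know the sketches of all neighborhoods of $H$, and a partition of $[n]$ such that at most $a^2/5$ edges join different parts. Then in deterministic polynomial time we can find the components of the graph obtained from $H$ by contracting each part.*

*Proof.* Apply Theorem 1 to each part $P$, with $W_0=\emptyset$. If an edge leaving $P$ is listed, or $W_1$ contains a vertex outside $P$, then we have found a part adjacent to $P$. Merge the two and start again. Merging preserves the hypothesis, and there are fewer than $n$ merges.

It remains to show that we find a merge whenever some edge joins different parts. Call such edges *external*, and call a vertex *busy* if it lies on more than $a$ of them. There are at most $2a/5$ busy vertices. Every busy vertex therefore has an external edge to a vertex that is not busy. So in any case there is an external edge $uv$ with $u$ not busy.

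Consider the call for the part $P$ containing $u$. Every vertex of $W_1$ is busy, so $u\notin W_1$. Either $v\in W_1$ or the edge $uv$ is listed, and both outcomes give a merge. ∎

## 5 Graph Sketching and IBLTs

To use Theorem 2 we need a partition into connected parts with few edges between them. In our first application, private coins supply it. In the second, the decoder has to construct it.

### 5.1 Connectivity with Private Coins

We use the sampling theorem of Holm et al. [7], which states that there are constants $c_0,c_1$ with the following property. Let $k\ge c_0\log n$. In a simple $n$-vertex graph, let each vertex $v$ independently choose a uniformly random set of $\min\{k,\deg v\}$ incident edges. Then the expected number of edges joining different components of the chosen subgraph is at most $c_1n/k$.

**Theorem 3.** *For every constant $c>0$ there is a private-coin protocol in which each vertex sends $O(n^{1/3}\log^2n)$ bits and, for every graph, the referee outputs the connected components with probability at least $1-n^{-c}$. The vertices and the referee run in polynomial time.*

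*Proof.* We may assume $n$ is large. Take $k=\lceil n^{1/3}\rceil$ and $a=\lceil\sqrt{10c_1n/k}\,\rceil=O(n^{1/3})$. Each vertex $v$ sends $I(N(v))$, together with $\lceil c\log_2n\rceil$ independent samples of $\min\{k,\deg v\}$ incident edges. Both take $O(n^{1/3}\log^2n)$ bits.

By Markov's inequality, each round of samples leaves at most $2c_1n/k\le a^2/5$ edges between its components with probability at least $1/2$. Hence the union of all rounds does so with probability at least $1-n^{-c}$. The referee applies Theorem 2 to the components of this union. Each of these parts is connected in the graph, so the result is the set of components of the graph. ∎

The reductions of [1] now carry over to private coins. Running the protocol on the graph and on its bipartite double cover decides bipartiteness. For polynomially bounded positive integer weights, running it at $O(\epsilon^{-1}\log n)$ weight thresholds gives the weight of a minimum spanning forest within a factor $1+\epsilon$.

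### 5.2 Connectivity under Edge Failures

We turn to the question of Parter and Tzalik. As in their construction, we store sketches for a decreasing sequence of graphs, each obtained from the previous one by a sampling rule with a short description. The decoding algorithm is new. It relies on three standard results.

- **Random signs [17].** For symmetric $N\times N$ matrices $A_j$ and independent uniform signs $\epsilon_j$,
$$\Pr\Big[\big\|\textstyle\sum_j\epsilon_jA_j\big\|\ge x\Big]\le2N\exp\!\Big(-x^2\big/\big(2\|\textstyle\sum_jA_j^2\|\big)\Big),$$
where $\|\cdot\|$ is the spectral norm.
- **Sparse cuts [10].** Given nonnegative edge weights and positive vertex weights, define the ratio of a cut as its edge weight divided by the vertex weight of its lighter side. A cut whose ratio is within a factor $\alpha=O(\log n)$ of the minimum can be found in deterministic polynomial time.
- **Convex minimization [6].** Over a nonempty bounded rational polytope, the spectral norm of a symmetric matrix with rational affine entries can be minimized to additive error $1$ in deterministic polynomial time.

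**Theorem 4.** *Let $1\le f\le n^2$ and $\rho=\min\{f^{2/5},(nf)^{1/4}\}$. Every simple graph $G$ on $[n]$ has an encoding of $O(n\rho\log^6n)$ bits from which a deterministic polynomial-time algorithm, given any $F\subseteq E(G)$ with $|F|\le f$, finds the components of $G-F$. In particular, $\tilde O(n^{7/4})$ bits suffice for any number of failures.*

The theorem makes no claim about the time needed to compute the encoding. Its proof occupies the rest of the section. We use sketches with keys in $[3n]$ and capacity $a=\lceil C\rho\log^3n\rceil$, for a large constant $C$. The encoding includes $\Gamma$, which takes $O(n\log^2n)$ bits.

**The encoding.** Start with $G_0=G$. Given $G_i$ with $m_i$ edges, put
$$d=\lceil m_i/n\rceil,\qquad \psi=\frac{d}{24\log_2(3n)}.$$
If $\psi<60a$, store $G_i$ explicitly and stop. Otherwise do the following.

1. *Bound the degrees.* Divide the sorted neighbor list of each vertex into runs of length $d$, with the last possibly shorter. Make one copy of the vertex for each run. This gives a simple graph of maximum degree at most $d$ on at most $n+2m_i/d\le3n$ copies, which we name by keys in $[3n]$. Store the boundaries of the runs.

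2. *Divide into pieces.* Begin with one piece containing all copies. Split a piece whenever some set $S$, containing at most half of it, has fewer than $\psi|S|$ edges to the rest of it. A copy is on the smaller side at most $\log_2(3n)$ times, so at most $nd/8\le m_i/4$ edges are cut. Store the piece of each copy, and the sketch of its neighborhood within that piece.

3. *Choose signs.* Give each pair $uv$ of copies the sign $s(uv)=\epsilon_{(u+v)\bmod 3n}$. Let $L_{uv}$ be the Laplacian of the single edge $uv$. For a weighted graph $J$, write $\Lambda(J)=\sum_eJ(e)s(e)L_e$. Choose and store the $3n$ signs so that every piece $Q$ satisfies
$$\|\Lambda(Q)\|\le\lambda:=\big\lceil\sqrt{8d\ln(12n)}\,\big\rceil ,$$
and at most half of all edges inside pieces are negative.

Such signs exist. The edges inside pieces with a given value of $(u+v)\bmod 3n$ form a matching, whose Laplacian $A_j$ satisfies $A_j^2=2A_j$. Hence $\|\sum_jA_j^2\|\le4d$, and random signs satisfy the norm bound with probability at least $1/2$. Negating all signs if necessary gives the other condition.

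Let $G_{i+1}$ consist of the edges of $G_i$ that were cut in step 2 or are negative. It has at most $5m_i/8$ edges. So there are $O(\log n)$ levels, each taking $O(na\log^2n)$ bits, as the theorem requires.

**Reduction to one piece.** Given an edge of $G_i$, the decoder can compute its two copies, their pieces, and its sign. It can therefore follow each failed edge through the levels and delete it from the appropriate sketches. It finds the components of the last graph after the failures directly, and then works back to $G_0$.

Suppose the components of $G_{i+1}-F$ are known, and let $Q$ be a piece of level $i$ with $N\ge2$ vertices. Group the vertices of $Q$ into *blocks*, according to the component containing their original vertex. Every surviving negative edge of $Q$ lies inside a block. It suffices to find, for each piece, the components of $Q-F$ with the blocks contracted. Merging accordingly over all pieces gives the components of $G_i-F$.

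Every cut of $Q$ has at least $\psi$ edges per vertex of its smaller side, and in particular $N>\psi\ge60a$. We use this in the following form:
$$\text{if } |U|\le 3N/4 \text{ and } |\delta_Q(U)|\le x+10a|U|,\text{ then } |U|\le6x/\psi. \tag{3}$$
Indeed, $|\delta_Q(U)|\ge\psi|U|/3$ and $10a\le\psi/6$.

As the decoder learns surviving edges, it records them and deletes them from the sketches. Let $H$ denote the current graph of surviving edges not yet recorded. Let $F'$ denote the set of failed or recorded edges of $Q$. Thus $Q$ is the disjoint union of $H$ and $F'$, and we know $F'$ and the sketches of $H$.

**Removing low degrees.** Initially all vertices are *active*. If an active vertex has degree at most $5a$ in $H$, we recover its edges from its own sketch, record them, and *retire* the vertex. Sketches are used in a similar way in [9].

When $\psi\ge6f/a$, this rule is all we need. The set $U$ of retired vertices satisfies $|\delta_Q(U)|\le f+5a|U|$. It grows one vertex at a time, so (3) keeps $|U|\le 6f/\psi\le a$. Suppose that, when the rule no longer applies, the active vertices are disconnected in $H$. Let $S$ be their smallest component. Then (3) applies to $U\cup S$ with $x=f$ and gives $|S|\le a$. This is impossible, since degrees in $S$ exceed $5a$. So the active vertices are connected, all other surviving edges are recorded, and we are done.

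From now on assume $\psi<6f/a$, so that $d=O((f/a)\log n)$. Put $\mu=6(f+ad)/\psi=O((f/d)\log^2n)$. For large enough $C$ we have
$$\alpha\lambda\le a/2\qquad\text{and}\qquad 8\alpha\lambda\,\min\{N,8\mu\}\log_2(3n)\le a^2/40. \tag{4}$$
For the first inequality, $a\ge\rho\ge f^{1/3}$ gives $\alpha\lambda=O(\sqrt{f/a}\,\log^2n)=O(\rho\log^2n)$. For the second, the left side is $O(\log^{4.5}n)$ times
$$\sqrt d\,\min\{n,f/d\}\le\min\{\sqrt{nf},\,f/\sqrt a\}\le\rho^2,$$
where we used $d\ge a\ge\rho$.

**Splitting regions.** The decoder maintains a set $W$ of vertices that have been *set aside* and are no longer active. It also maintains a partition of the active vertices into *regions*. Initially $W$ is empty and there is one region. Two invariants hold:

- The active vertices of a block all lie in one region.
- Every edge of $H$ lies inside a region or has an end in $W$.

Whenever an active vertex can be retired, we retire it. Otherwise we compute a *model* $H'$ of the unknown graph. This is an assignment of weights in $[0,1]$ to pairs of vertices of $Q$ such that:

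- Only pairs inside a region or with an end in $W$ have positive weight.
- Negative pairs joining different blocks have weight zero.
- Every active vertex has weighted degree at least $5a$.
- $\|\Lambda(H')+\Lambda(F')\|\le2\lambda$.

The graph $H$ satisfies the first three conditions, and the last with $\lambda$ in place of $2\lambda$. So convex minimization finds a model, and any model satisfies $\|\Lambda(H')-\Lambda(H)\|\le3\lambda$.

Call a nonempty proper subset $S$ of a region $P$ *admissible* if it does not separate two active vertices of the same block. Write $e_J(S)$ for the weight in $J$ between $S$ and $P\setminus S$.

**Lemma 2.** *Suppose $|W|\le a/20$, no vertex can be retired, and $S$ is admissible. If $|S|<a$, then $e_H(S)$ and $e_{H'}(S)$ are both at least $3a|S|$. If $|S|\ge a$, then $|e_H(S)-e_{H'}(S)|\le4\lambda|S|$.*

*Proof.* In either graph a vertex of $S$ has degree at least $5a$, of which at most $|S|+|W|$ goes to $S\cup W$. The rest goes to $P\setminus S$. This gives the first claim.

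For the second, let $x$ and $y$ be the indicator vectors of $S$ and $S\cup W$. Then $x^TL_{uv}y=(x_u-x_v)(y_u-y_v)$ equals $1$ if $uv$ joins $S$ to a vertex outside $S\cup W$, and equals $0$ otherwise. In both $H$ and $H'$, such a pair can have positive weight only if it joins $S$ to $P\setminus S$. In that case it joins different blocks, so its sign is $+1$. Hence $x^T\Lambda(J)y=e_J(S)$ for $J=H$ and $J=H'$. The two values differ by at most $3\lambda\sqrt{|S|(|S|+|W|)}\le4\lambda|S|$. ∎

For each region $P$ meeting at least two blocks, we run the sparse cut algorithm on the restriction of $H'$ to $P$. In this graph each block is contracted and weighted by its number of active vertices. Suppose the algorithm returns a set $S$ with $|S|\le|P|/2$ and $e_{H'}(S)\le4\alpha\lambda|S|$. By Lemma 2 and (4), we have $|S|\ge a$ and
$$e_H(S)\le8\alpha\lambda|S|\le4a|S|. \tag{5}$$

We then *split* $P$ into $S$ and $P\setminus S$, and apply Theorem 1 to $S$ with $W_0=W$. The cut edges that avoid $W$ are exactly those counted by $e_H(S)$. We record the listed edges and move $W_1$ into $W$, which restores the second invariant. We then start again, and stop when no vertex can be retired and no region can be split. There are $O(N)$ steps in all.

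**Lemma 3.** *Throughout the process $|W|\le a/20$, and every call to Theorem 1 satisfies its hypotheses.*

*Proof.* We use induction over the steps. We first show that the smaller sides of all splits so far, including the one being made, together cover at most $\min\{N,8\mu\}$ vertices. We may assume $N>8\mu$.

Call the initial region *main*, and whenever the main region is split, let the side $P\setminus S$ remain main. Let $U$ be the set of vertices of $Q$ outside the main region. It contains all the smaller sides. An edge of $Q$ leaving $U$ has at least one of the following properties:

- It has failed. There are at most $f$ such edges.
- It has an end in $W$. There are at most $ad$ such edges.
- It was recorded when a vertex was retired. There are at most $5a|U|$ such edges.
- It was counted by $e_H(S)$ in a split of the main region. These sets $S$ are disjoint subsets of $U$, so by (5) there are at most $4a|U|$ such edges.

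Thus $|\delta_Q(U)|\le f+ad+9a|U|$. The set $U$ grows by one retired vertex, by the smaller side of a split, or by at most $a\le\mu$ vertices set aside. Each increase is at most $N/2$. If $|U|\le\mu$ before an increase, then $|U|\le3N/4$ after it, and (3) gives $|U|\le\mu$ again. This proves the claim.

A vertex is on the smaller side of at most $\log_2(3n)$ splits. By (5) and (4), the values $e_H(S)$ over all splits, including the current one, sum to at most $a^2/40$. So the current call to Theorem 1 is valid. Each call sets aside at most $2e_H(S)/a$ vertices, so $|W|\le a/20$ afterwards. ∎

**Finishing.** When the process stops, every admissible $S$ with $|S|\le|P|/2$ has $e_{H'}(S)>4\lambda|S|$, by the guarantee of the sparse cut algorithm. Lemma 2 then gives $e_H(S)>0$. So each region is connected once blocks are contracted. Starting from the blocks, we may therefore merge along all recorded edges and merge each region into one class.

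It remains to account for the edges at $W$. Fix a region $P$ and a cell outside $\Gamma(W)$. Every edge of $H$ leaving $P$ ends in $W$. So by (2), the column of $Z(P)$ for the count of this cell is the sketch of a vector supported on $W$. Decoding it tells us, for each $w\in W$, how many neighbors of $w$ in $P$ map to the cell. Whenever this number is positive, we merge $w$ with $P$.

After doing this for all regions and all such cells, every edge of $H$ between different classes joins $W$ to the set
$$D_0=\{u:\Gamma(u)\subseteq\Gamma(W)\}\supseteq W.$$
We have $|D_0|<a$, since by (1) any $a$ keys occupy more than $\ell|W|$ cells. So at most $a^2/20$ edges of $H$ join different classes. One application of Theorem 2 now gives the components of $Q-F$ with the blocks contracted. This completes the proof of Theorem 4. ∎

## 6 Conclusion

Multi-party reconciliation lets a receiver decide, after the tables have been sent, which contributions should cancel. We have shown that when the parties are the vertices of a graph, this freedom gives a quadratic gain in the size of the cuts that can be decoded. As a result, private-coin connectivity needs only $\tilde O(n^{1/3})$ bits per vertex, and the subquadratic connectivity oracles of Parter and Tzalik can be matched with polynomial decoding time.

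We have not proved matching lower bounds. For private coins we know of no lower bound beyond the $\Omega(\log^3n)$ that already holds for public coins. For oracles with unrestricted failures, the gap between $n^{3/2}$ and $n^{7/4}$ remains. Finally, our decoder shows that a heavy vertex is adjacent to a part without naming an edge between them. We leave open whether a spanning forest can be found with private coins and messages polynomially shorter than $\sqrt n$.

## References

1. K. J. Ahn, S. Guha, and A. McGregor. Analyzing graph structure via linear measurements. *SODA*, 2012.
2. F. Becker, M. Matamala, N. Nisse, I. Rapaport, K. Suchan, and I. Todinca. Adding a referee to an interconnection network: What can(not) be computed in one round. *IPDPS*, 2011.
3. F. Becker, P. Montealegre, I. Rapaport, and I. Todinca. The simultaneous number-in-hand communication model for networks: Private coins, public coins and determinism. *SIROCCO*, 2014.
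4. G. Dasarathy, P. Shah, B. N. Bhaskar, and R. D. Nowak. Sketching sparse matrices, covariances, and graphs via tensor products. *IEEE Transactions on Information Theory*, 2015.
5. M. T. Goodrich and M. Mitzenmacher. Invertible Bloom lookup tables. *Allerton*, 2011.
6. M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
7. J. Holm, V. King, M. Thorup, O. Zamir, and U. Zwick. Random $k$-out subgraph leaves only $O(n/k)$ inter-component edges. *FOCS*, 2019.
8. J. Holm and D. R. Lolck. Deterministic distributed graph connectivity sketching: Beating the naive sketch. arXiv:2611.32155, 2026.
9. S. Khanna, C. Konrad, and A. Putterman. To appear in *SODA*, 2027. Results as described in [14].
10. T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *Journal of the ACM*, 1999.
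11. J. L. Massey. Shift-register synthesis and BCH decoding. *IEEE Transactions on Information Theory*, 1969.
12. M. Mitzenmacher and R. Pagh. Simple multi-party set reconciliation. arXiv:1311.2037, 2013.
13. J. Nelson and H. Yu. Optimal lower bounds for distributed and streaming spanning forest computation. *SODA*, 2019.
14. M. Parter and E. Tzalik. Deterministic fault-tolerant connectivity oracles with subquadratic space. arXiv:2611.06857, 2026.
15. P. Robinson and M. M. Tan. Polynomial lower bounds for distributed graph sketching with tiny error: Connectivity and spanning tree construction. arXiv:2609.05795, 2026.
16. M. Sipser and D. A. Spielman. Expander codes. *IEEE Transactions on Information Theory*, 1996.
17. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics*, 2012.
18. H. Yu. Tight distributed sketching lower bound for connectivity. *SODA*, 2021.
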